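# Ehrhart polynomials of matroids: arbitrary coefficients and dense $h^*$-zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jochemko–Ravichandran and Castillo–Liu proved that the linear Ehrhart coefficient $e_1$ of a lattice generalized permutahedron is nonnegative. We show that the next coefficients are unconstrained: for every $k$, the vectors $(e_2,\dots,e_k)$ of simple connected matroids of rank four are dense in $\mathbb R^{k-1}$. We disprove, in every degree at least two, Ferroni's conjecture that uniform matroids maximize Ehrhart coefficients. We also prove that the zeros of $h^*$-polynomials of matroid polytopes are dense in the complex plane.

## 1. Introduction

For a lattice polytope $P$ of dimension $d$, write its Ehrhart polynomial and its $h^*$-polynomial as
$$E_P(t)=\sum_j e_j(P)\,t^j,\qquad h^*_P(z)=\sum_i h_i^*(P)z^i=(1-z)^{d+1}\sum_{t\ge0}E_P(t)z^t .$$
For a matroid, these symbols refer to its base polytope. De Loera, Haws and Köppe [DHK] conjectured that every matroid has positive Ehrhart coefficients and a unimodal $h^*$-vector.

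### Ehrhart coefficients

The best previous results are the following.

- Jochemko and Ravichandran [JR], and independently Castillo and Liu [CL], proved $e_1\ge0$ for all lattice generalized permutahedra.
- Ferroni [F2] found matroids with negative coefficients in every rank at least three. Positivity does hold in rank two [FJS], for lattice path matroids [FMP], and for all positroids [LS].
- Ferroni [F1] conjectured that $e_j(M)\le e_j(U_{r,n})$ for all $j$ and all connected matroids $M$ of rank $r$ on $n$ elements. This *upper bound conjecture* holds in rank two [FJS], for paving matroids [DMV], and for $j=1$ [P, §3].
- General lattice polytopes realize every sign pattern of the middle coefficients [LTX].

We prove that any initial segment $e_2,\dots,e_k$ can be prescribed, up to a small error.

**Theorem A.** For every $k\ge2$ there is $\delta>0$ such that the following holds for all sufficiently large $n$. Given any real numbers $b_2,\dots,b_k$ with $|b_j|\le n^\delta$, there is a simple connected matroid $M$ of rank $4$ on $n$ elements with
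$$|e_j(M)-b_j|\le n^{-\delta}\qquad(2\le j\le k).$$

In particular, every sign pattern occurs among $e_2,\dots,e_k$. Since $e_j(U_{4,n})=O(\log^j n)$, the upper bound conjecture fails in every degree $j\ge2$. Rank four is the least possible for a simple counterexample, because simple matroids of smaller rank are paving. Projective spaces give explicit counterexamples.

**Theorem B.** For fixed $j\ge2$, as $q\to\infty$ through prime powers,
$$e_j(PG(3,q))\sim\frac{7^{j-1}-6^{j-1}}{(j-1)!}\;q^3(\log q)^{j-1}.$$
The uniform matroid of the same rank and size has $e_j=O(\log^j q)$.

Theorem A also shows that $e_1\ge0$ is the only closed, scale-invariant constraint on $e_1,\dots,e_k$.

**Corollary 1.** The closure of
$$\{(\varepsilon e_1(M),\varepsilon^2e_2(M),\dots,\varepsilon^ke_k(M)) : M\text{ a matroid},\ \varepsilon>0\}$$
is the half-space $\{a\in\mathbb R^k:a_1\ge0\}$.

### Zeros of $h^*$-polynomials

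Ferroni [F1] also conjectured that $h_M^*$ is always real-rooted. Fu [Fu] recently disproved this using theta graphs, and proved log-concavity in rank two.

Fu's result leaves room for weaker zero-free regions. For instance, if all zeros lay in the sector $|\arg(-z)|\le\pi/3$, then $h_M^*$ would factor into log-concave linear and quadratic polynomials, and the unimodality conjecture would follow. We show that no nonempty open set is zero-free. This is an analogue of Sokal's theorem on chromatic roots [So].

Let $T_{n,N}$ be the cycle matroid of the disjoint union of $K_{2,2n+1}$ and an $N$-cycle, truncated once. It has rank $2n+N$ and $4n+N+2$ elements.

**Theorem C.**

1. The zeros of $h^*$-polynomials of matroids are dense in $\mathbb C$. The matroids $T_{n,N}\oplus U_{1,2}^{\oplus K}$ suffice.
2. The $h^*$-polynomial of the simple connected matroid $T_{n,n}$ has a zero within $O(n^{-1/2})$ of $z=1$.
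3. Let $X_n$ take the value $i$ with probability proportional to $h_i^*(T_{n,n})$. Then, in distribution,
$$\frac{5X_n-12n}{\sqrt n}\longrightarrow\sqrt{\tfrac{157}{15}}\,Z_1+\tfrac1{\sqrt7}\,|Z_2|,$$
where $Z_1,Z_2$ are independent standard normal variables.

The limit in (3) is not normal, in contrast with the real-rooted families studied in [BHMMV]. It is log-concave, however. The unimodality conjecture of [DHK] is not settled here. All proofs are asymptotic, and we do not compute explicit thresholds.

### Standard facts used

Write $x(S)=\sum_{i\in S}x_i$. The independence polytope of a matroid $M$ with rank function $r$ is
$$I(M)=\{x\ge0: x(F)\le r(F)\text{ for all flats }F\}.$$
Its slice at coordinate sum $\rho$ is the base polytope of the truncation of $M$ to rank $\rho$ [E].

Truncating a simple matroid to a smaller rank $\rho\ge2$ gives a simple connected matroid: any two elements lie in an independent $(\rho+1)$-set, which becomes a circuit. A connected matroid on $n$ elements has a base polytope of dimension $n-1$. Ehrhart polynomials are invariant under matroid duality and multiplicative under direct sums.

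We use the identity $E_P(t)=\sum_ih_i^*(P)\binom{t+d-i}{d}$, and reciprocity: $|E_P(-t)|$ counts the lattice points in the relative interior of $tP$ [BR]. We also use Stanley's theorem that lattice polytopes $R\subseteq Q$ satisfy $0\le h_i^*(R)\le h_i^*(Q)$ for all $i$ [St].

## 2. Prescribing Ehrhart coefficients

As in [F2], we remove many disjoint pieces from a hypersimplex. The new ingredient is a piece whose removal *increases* the low coefficients.

### 2.1. Additivity

Let $\Delta=\{x\in[0,1]^n:\sum x_i=4\}$ be the base polytope of $U_{4,n}$. Let $A$ be a simple matroid of rank $4$ on a set $G\subseteq[n]$. Define
$$D_A(t)=\#\{x\in t\Delta\cap\mathbb Z^n: x|_G\notin tI(A)\}.$$
This depends only on $n$ and the isomorphism type of $A$.

**Lemma 2.** Let $A_1,A_2,\dots$ be simple rank-four matroids on disjoint subsets $G_1,G_2,\dots$ of $[n]$. Take their direct sum, add the unused elements as coloops, and truncate to rank four. The resulting matroid $M$ satisfies
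$$E_M=E_{U_{4,n}}-\sum_iD_{A_i}.$$
In particular, each $D_A$ is a polynomial.

*Proof.* A point $x\in t\Delta$ lies in the dilated base polytope of $M$ exactly when $x|_{G_i}\in tI(A_i)$ for all $i$. Suppose this fails for some $i$. The violated flat has rank at least two, since $A_i$ is simple and all coordinates are at most $t$. Hence $x(G_i)>2t$, which can happen for at most one $i$. ∎

### 2.2. Chains of flats

The following identity is a variant of the chain expansions of Derksen and Fink [DF].

**Lemma 3.** Let $A$ be a loopless matroid, $x\ge0$ and $t>0$. Then
$$\mathbf 1[x\in tI(A)]=\sum_{F_1\subsetneq\dots\subsetneq F_p}(-1)^p\,\mathbf 1[x(F_h)>t\,r(F_h)\text{ for all }h].$$
The sum is over chains of nonempty flats, including the empty chain.

*Proof.* Put $\phi(F)=x(F)-t\,r(F)$, and let $\mathcal V$ be the poset of flats with $\phi(F)>0$. If $\mathcal V$ is empty, both sides equal $1$.

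Otherwise let $F_*$ maximize $\phi$. Since $\phi$ is supermodular on the lattice of flats,
$$\phi(F\vee F_*)\ge\phi(F)+\phi(F_*)-\phi(F\cap F_*)\ge\phi(F).$$
Thus $F\mapsto F\vee F_*$ maps $\mathcal V$ to itself, and the relations $F\le F\vee F_*\ge F_*$ contract the order complex of $\mathcal V$. The right side is one minus the Euler characteristic of that complex, so it is $0$. ∎

For the rest of Section 2 put
$$\ell=\log n,\qquad B(\alpha,a)=\binom{\alpha+a}{a}=\prod_{i=1}^a\Bigl(1+\frac\alpha i\Bigr).$$
We derive polynomial identities by counting at large integers $t$, and then evaluate them at $t=\tau/\ell$. All estimates are for $n\to\infty$, uniformly for $\tau$ in any fixed complex disc.

For $\alpha=O(1/\ell)$, uniformly in $0\le a\le n$, we have
$$
\begin{aligned}
B(\alpha,a)&=(a+1)^\alpha(1+o(1))=O(1),\\
B(\alpha+1,a)&=(a+1)^{1+\alpha}(1+o(1)),\\
B(\alpha-1,a)&=(\alpha/a)(a+1)^\alpha(1+o(1))\qquad(a\ge1),\\
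B(\alpha-j,a)&=O((a+1)^{-j})\qquad(0\le j\le3).
\end{aligned}\tag{1}
$$
The first line follows by taking logarithms. The others follow from $(\alpha+a)B(\alpha-1,a)=\alpha B(\alpha,a)$, the last being trivial for $a<j$. In particular,
$$\sum_{a\le n}|B(\alpha-1,a)|=O(1).\tag{2}$$
For every $\alpha$ we also have the identity
$$\sum_{a=0}^{c-1}B(\alpha,a)=B(\alpha+1,c-1).\tag{3}$$

Inclusion–exclusion and (1) give
$$E_{U_{4,n}}(t)=\sum_{j=0}^3(-1)^j\binom njB((4-j)t-j,\,n-1)=O(1).$$
Cauchy's estimates therefore yield
$$e_j(U_{4,n})=O(\ell^j).\tag{4}$$

Now consider sets $F_1\subset\dots\subset F_p\subset[n]$ of sizes $n_1<\dots<n_p$, and integers $0=r_0<r_1<\dots<r_p\le3$. Let $Z(t)$ count the $x\in\mathbb Z_{\ge0}^n$ with sum $4t$ and $x(F_h)>r_ht$ for all $h$. If $r_p=2$, let $Z'(t)$ count those which also satisfy $x_i>t$ for one specified $i\notin F_p$.

**Lemma 4.** Both counts are polynomials for large $t$. Suppose that $2n_h\le n_{h+1}$ for $h<p$ and that $n_p=o(n)$. Then, at $t=\tau/\ell$,
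$$Z=(4-r_p)\frac{t\,n_1}{n}\Bigl(n^{(4-r_p)t}\prod_{h=1}^pn_h^{(r_h-r_{h-1})t}+o(1)\Bigr),\qquad Z'=O(n_1/n^2).$$

*Proof.* Label the ground set $0,\dots,n-1$ so that each $F_h$ is an initial segment. Encode $x$ as a weakly increasing word of length $4t$ with $x_i$ copies of the letter $i$. The condition $x(F_h)>r_ht$ says that the letter in position $r_ht+1$ is less than $n_h$. Call this letter $a_1+\dots+a_h$.

There are $B(\alpha,a)$ weakly increasing words of length $\alpha$ on $a+1$ letters. Therefore
$$Z=\sum B(r_1t,a_1)\prod_{h=2}^pB((r_h-r_{h-1})t-1,\,a_h)\cdot B\Bigl((4-r_p)t-1,\ n-1-\sum_h a_h\Bigr),\tag{5}$$
summed over $a_h\ge0$ with $a_1+\dots+a_h<n_h$ for all $h$.

By (1), the last factor is $(4-r_p)\,t\,n^{(4-r_p)t-1}(1+o(1))$, uniformly over the sum. With this factor removed, the sum of the absolute values of the terms is $O(n_1)$, by (1) and (2). So uniform relative errors $o(1)$ change that sum by $o(n_1)$.

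Now sum over $a_p,a_{p-1},\dots,a_1$ in turn, using (3). For $h\ge2$, the variable $a_h$ takes between $n_h/2$ and $n_h$ values, so its sum is $n_h^{(r_h-r_{h-1})t}(1+o(1))$. The sum over $a_1$ is $n_1^{1+r_1t}(1+o(1))$. This proves the first estimate.

For $Z'$, subtract $t+1$ from $x_i$. This changes the last factor of (5) to $B(t-2,\,n-1-\sum a_h)=O(n^{-2})$. ∎

### 2.3. Two building blocks

For $\gamma>0$, define
$$u_\gamma^+(\tau)=\tau e^\tau(e^{4\gamma\tau}-e^{3\gamma\tau}),\qquad u_\gamma^-(\tau)=-\tau e^\tau(e^{3\gamma\tau}-e^{2\gamma\tau}).$$

**Proposition 5.** Fix $0<\gamma\le1/3$. Let $q=n^{\gamma+o(1)}$ be a prime power such that $A=PG(3,q)$ has at most $n$ points. Then
$$-D_A(\tau/\ell)=\frac{q^6}{n\ell}\bigl(u^+_\gamma(\tau)+o(1)\bigr).$$

*Proof.* Let $G$ be the ground set of $A$. Let $\mathcal X$ be the set of $x\in\mathbb Z_{\ge0}^n$ with sum $4t$ and $x_i\le t$ for all $i\notin G$. Then
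$$-D_A(t)=\sum_{x\in\mathcal X}\Bigl(\mathbf 1[x|_G\in tI(A)]-\mathbf 1[x_i\le t\text{ for all }i\in G]\Bigr).$$
Expand the first indicator by Lemma 3, noting that the flat $G$ is never violated. Expand the second by inclusion–exclusion over the subsets $S\subseteq G$ on which $x_i>t$. The terms with $|S|\le1$ cancel the empty chain and the chains consisting of a single point.

Sets with $|S|\ge4$ contribute nothing. For $s=|S|\in\{2,3\}$, the number of $x\in\mathcal X$ exceeding $t$ on $S$ is
$$\sum_{j=0}^{3-s}(-1)^j\binom{n-|G|}{j}B((4-s-j)t-s-j,\,n-1)=O(n^{-s}).$$
These terms total $O(q^6/n^2)$.

Each remaining chain ends in a plane or a line. If it ends in a plane, the restrictions outside $G$ are automatic, so its count in $\mathcal X$ is $Z$. If it ends in a line, at most one coordinate outside $G$ can exceed $t$, so its count is $Z-(n-|G|)Z'$. In both cases Lemma 4 bounds the count by $O(n_1/n)$.

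The chain types are as follows, with entries given up to a factor $1+o(1)$.

| Type | Number of chains | $n_1$ |
|---|---|---|
| line | $q^4$ | $q$ |
| plane | $q^3$ | $q^2$ |
| point, line | $q^5$ | $1$ |
| point, plane | $q^5$ | $1$ |
| line, plane | $q^5$ | $q$ |
| point, line, plane | $q^6$ | $1$ |

The first four types contribute $O(q^5/n)=o(q^6/(n\ell))$. The last two have signs $+$ and $-$. By Lemma 4, together they contribute
$$\frac{tq^6}{n}\bigl(n^tq^{4t}-n^tq^{3t}+o(1)\bigr).$$
Finally, $n^t=e^\tau$ and $q^t\to e^{\gamma\tau}$. ∎

**Proof of Theorem B.** Take $n=q^3+q^2+q+1$ and $\gamma=1/3$. Lemma 2, Proposition 5 and the bound $E_{U_{4,n}}(\tau/\ell)=O(1)$ give
$$\frac{\ell}{q^3}\,E_{PG(3,q)}(\tau/\ell)\longrightarrow\tau\bigl(e^{7\tau/3}-e^{2\tau}\bigr)$$
locally uniformly. Compare Taylor coefficients and use $\ell\sim3\log q$. The statement about uniform matroids is (4). ∎

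For the second block, let $q\ge4$ be a prime power. Consider the $q^3$ graphs of polynomials of degree at most two over $\mathbb F_q$. Each has $q$ points, and two distinct graphs share at most two points. They are therefore the dependent hyperplanes of a rank-four paving matroid $W_q$ on $\mathbb F_q^2$ [O, §2.1].

**Proposition 6.** Fix $0<\gamma\le1/7$ and let $q=n^{\gamma+o(1)}$ be a prime power. Then
$$-D_{W_q}(\tau/\ell)=\frac{q^4}{n\ell}\bigl(u^-_\gamma(\tau)+o(1)\bigr).$$

*Proof.* For $x\in t\Delta$ and distinct graphs $H,H'$, we have
$$x(H)+x(H')\le4t+x(H\cap H')\le6t.$$
So at most one graph is violated. Hence $D_{W_q}=q^3Y$, where $Y$ counts the lattice points of $t\Delta$ with $x(H)>3t$ for one fixed $H$.

The bounds $x_i\le t$ outside $H$ are then automatic. Apply inclusion–exclusion to the bounds inside $H$, and count words as in (5). This gives
$$Y=\sum_{j=0}^2(-1)^j\binom qj\sum_{a<q}B((3-j)t-j,\,a)\,B(t-1,\,n-1-a)-\binom q3B(t-3,\,n-1).$$
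The last term is $O(q^3/n^3)$. For $a<q$ we have $B(t-1,n-1-a)=B(t-1,n-1)(1+O(q/n))$. By (1) and (3), the double sum equals $B(t-1,n-1)$ times
$$B(3t+1,q-1)-qB(2t,q-1)+\binom q2B(t-1,q-1)+O(q^4/n).$$
By (1), the third term is $O(q/\ell)$, and the whole expression is $q(q^{3t}-q^{2t}+o(1))$. Since $B(t-1,n-1)=t\,n^{t-1}(1+o(1))$, the claim follows. ∎

### 2.4. Proof of Theorem A

Let $V=\tau^2\mathbb R[[\tau]]/(\tau^{k+1})$, a real vector space of dimension $k-1$.

**The limit vectors generate $V$ as a cone.** Suppose that the $u_\gamma^\pm$ with $0<\gamma\le1/7$ generate a proper convex cone. Then some nonzero linear functional $\Lambda$ is nonnegative on all of them.

The series $\tau^{i+1}e^\tau$, for $1\le i\le k-1$, form a basis of $V$. Let $i$ be least with $c=\Lambda(\tau^{i+1}e^\tau)\ne0$. As $\gamma\to0$,
$$\Lambda(u^+_\gamma)=c\,\frac{4^i-3^i}{i!}\gamma^i+O(\gamma^{i+1}),\qquad \Lambda(u^-_\gamma)=-c\,\frac{3^i-2^i}{i!}\gamma^i+O(\gamma^{i+1}).$$
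These have opposite signs for small $\gamma$, a contradiction.

We can therefore choose finitely many of these vectors, $u_1,\dots,u_p$, whose convex hull contains $0$ in its interior. Let $\gamma_1,\dots,\gamma_p$ be their parameters, and put $\delta=\frac12\min_i\gamma_i\le\frac1{14}$.

**Choosing the blocks.** Let $q_i$ be the power of $2$ in $(n^{\gamma_i}/2,\,n^{\gamma_i}]$.

- If $u_i$ has type $+$, put $A_i=PG(3,q_i)$ and $c_i=q_i^6/(n\ell)$.
- If $u_i$ has type $-$, put $A_i=W_{q_i}$ and $c_i=q_i^4/(n\ell)$.

Writing $|A_i|$ for the number of elements, in both cases
$$c_i\le n^{-1/7},\qquad |A_i|/c_i=O(n\ell/q_i^2)=O(n^{1-4\delta}\ell).\tag{6}$$

Write the part of $-D_{A_i}(\tau/\ell)$ in degrees $2,\dots,k$ as $c_iu_{i,n}$. Propositions 5 and 6 give $u_{i,n}\to u_i$. So for large $n$, the convex hull of the $u_{i,n}$ contains a fixed ball around $0$.

**Choosing the multiplicities.** By (4), the vector
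$$y=\sum_{j=2}^k\bigl(b_j-e_j(U_{4,n})\bigr)(\tau/\ell)^j\in V$$
has norm $O(n^\delta)$. Hence $y=\sum_i\lambda_iu_{i,n}$ with $0\le\lambda_i=O(n^\delta)$, uniformly in the $b_j$.

Take $\lfloor\lambda_i/c_i\rfloor$ disjoint copies of each $A_i$. By (6), they use $O(n^{1-3\delta}\ell)=o(n)$ elements. Lemma 2 therefore applies, and it produces a simple connected matroid $M$ of rank four on $[n]$.

The rounding changes $y$ by $O(\sum_i c_i)=O(n^{-1/7})$. Thus
$$|e_j(M)-b_j|=O(n^{-1/7}\ell^k)\qquad(2\le j\le k),$$
which is at most $n^{-\delta}$ for large $n$. ∎

**Proof of Corollary 1.** Containment in the half-space is the theorem of [JR, CL]. Conversely, let $a_1\ge0$ and write
$$e^{-a_1t}(1+a_1t+\dots+a_kt^k)=1+\sum_{j\ge2}c_jt^j.$$
Put $\varepsilon=n^{-\delta/(2k)}$ and apply Theorem A with $b_j=c_j\varepsilon^{-j}$. By [P] and (4), we have $0\le e_1(M)\le e_1(U_{4,n})=O(\log n)$. So $E_M(\varepsilon t)$ converges to the displayed series modulo $t^{k+1}$.

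Now add $\lfloor a_1/\varepsilon\rfloor$ direct summands $U_{1,2}$. This multiplies $E_M(\varepsilon t)$ by $(1+\varepsilon t)^{\lfloor a_1/\varepsilon\rfloor}$, which tends to $e^{a_1t}$. ∎

## 3. Zeros of $h^*$-polynomials

We first find a scaling limit of the Ehrhart polynomial of $T_{n,N}$ at arguments of size $n^{3/2}$. We then transfer the zeros of this limit to $h^*$-polynomials.

Fix $\beta\in\mathbb R$. For large $n$ put
$$m=2n,\qquad N=n+\lfloor\beta\sqrt n\rfloor,\qquad d=2m+N+1,\qquad L=n^{3/2}.$$
The matroid $T=T_{n,N}$ is simple and connected, and its base polytope has dimension $d\sim5n$. Define the entire functions
$$\Psi(u)=\int_0^\infty e^{-7\eta^2/8+u\eta}\,d\eta,\qquad\Phi(w)=\frac{\Psi(\beta-w/2)}{\Psi(\beta)}.$$

**Lemma 7.** The function $\Psi$ has a pair of conjugate nonreal zeros.

*Proof.* Completing the square gives $|\Psi(u)|\le Ce^{2|u|^2/7}$. If $\Psi$ had no zeros, Hadamard's factorization theorem would make it the exponential of a polynomial of degree at most two. This contradicts $\Psi(-x)\sim1/x$ as $x\to+\infty$. Since $\Psi$ is positive on $\mathbb R$, its zeros are nonreal and come in conjugate pairs. ∎

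For a polynomial $p$ of degree $d$, define the entire function
$$\widehat p(w)=e^{-N^2w/(2L)}\,(w/L)^d\,p(L/w).$$
This is linear in $p$, and $\widehat p(0)$ is the leading coefficient of $p$. Suppose $p(t)=\prod_{a=1}^d(t+\rho_a)$ with all $\rho_a\in[-d,d]$. Expanding logarithms gives
$$\widehat p(w)=\exp\Bigl(\frac{\sum\rho_a-N^2/2}{L}\,w-\frac{\sum\rho_a^2}{2L^2}\,w^2+O(n^{-1/2})\Bigr),\tag{7}$$
uniformly in the $\rho_a$ and for $w$ in compact sets. Here $\sum\rho_a^2/L^2=O(1)$.

**Proposition 8.** As $n\to\infty$, we have $\widehat E_T(w)/\widehat E_T(0)\to\Phi(w)$ locally uniformly on $\mathbb C$.

The proof occupies §§3.1–3.3.

### 3.1. A larger polytope with an exact formula

The graph $K_{2,m+1}$ consists of $m+1$ paths of length two. The forest polytope of its disjoint union with the $N$-cycle is cut out of the unit cube by two kinds of constraints:

- the cycle has total weight at most $N-1$;
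- any $i$ of the paths have total weight at most $i+1$.

Pass to the dual of $T$ by subtracting every coordinate from $1$. Call the new coordinates $p_i,p_i'$ on path $i$, for $0\le i\le m$, and $y_1,\dots,y_N$ on the cycle. Put $x_i=p_i+p_i'-1$, and write $x^\pm=\max(\pm x,0)$. Define
$$P=\Bigl\{(x,y):\ y\ge0,\quad\sum x_i+\sum y_b=1,\quad\sum x_i^-\le1,\quad\sum y_b\ge1\Bigr\}.$$
The base polytope of $T$ is then unimodularly equivalent to
$$R=\{(x,y,p):\ (x,y)\in P,\quad y_b\le1,\quad0\le p_i\le1,\quad0\le1+x_i-p_i\le1\}.$$
In particular,
$$R\subseteq Q:=P\times[0,1]^{m+1}.$$

The polytope $P$ is a lattice polytope. Indeed, $P=\Delta_{x,y}+\Delta_y+(-\Delta_x)$, where the subscripts indicate the coordinates of the standard simplices. The inclusion $\supseteq$ is immediate. For the converse, put $\sigma=1-\sum x_i^-$ and $\bar y=y/\sum y_b$, and let $\mathbf e_0$ be the unit vector of the coordinate $x_0$. Then
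$$(x,y)=(x^++\sigma\mathbf e_0,\ y-\bar y)+(0,\bar y)-(x^-+\sigma\mathbf e_0,\ 0).$$

**Lemma 9.**
$$E_P(t)=\sum_{j=0}^m\sum_{l=1}^N\binom mj\binom{t+m-j}{m-j}\binom{t+N-l-1}{N-l}\binom{t+l}{j+l}.$$

*Proof.* Let $t\ge1$, and let $(x,y)$ be a lattice point of $tP$. Put
$$\sigma=t-\sum_{i=0}^m x_i^-\ge0,\qquad J=\{i\in[m]:x_i>0\},\qquad j=|J|.$$
Let $c$ be the least index with $y_1+\dots+y_c\ge t$, and put $l=N-c+1$. Split $y_c=y'+y''$ so that $y_1+\dots+y_{c-1}+y'=t$. Then $y'\ge1$, $y''\ge0$, and
$$
\begin{aligned}
(x_0^-+\sigma)+\sum_{i\in[m]\setminus J}|x_i|&=t,\\
y_1+\dots+y_{c-1}+y'&=t,\\
(x_0^++\sigma)+\sum_{i\in J}x_i+y''+y_{c+1}+\dots+y_N&=t.
\end{aligned}\tag{8}
$$
These are compositions of $t$ into $m-j+1$, $N-l+1$ and $j+l+1$ nonnegative parts. The parts $y'$ and $x_i$, for $i\in J$, are required to be positive.

For fixed $J$ and $l$, every such triple of compositions comes from exactly one lattice point. Indeed, the two bracketed parts determine $x_0$ as their difference and $\sigma$ as their minimum. Counting the triples gives the formula. ∎

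### 3.2. The limit for $Q$

We have $E_Q=(t+1)^{m+1}E_P$. By Lemma 9, $E_Q=\sum_{j,l}v_{jl}\,p_{jl}$, where
$$v_{jl}=\frac{m!}{j!\,((m-j)!)^2\,(N-l)!\,(j+l)!}$$
and $p_{jl}=\prod(t+\rho)$ is monic of degree $d$. The numbers $\rho$ run through the integer intervals $[1,m-j]$, $[0,N-l-1]$ and $[1-j,l]$, together with $m+1$ copies of $1$. Summing them gives, uniformly in $j$ and $l$,
$$\sum\rho-N^2/2=-2n(j-n)-(N-l)l+O(n).$$

Put $\xi=(j-n)/\sqrt n$ and $\eta=l/\sqrt n$. When $\xi,\eta$ are bounded, each of the three intervals contributes $(1+o(1))n^3/3$ to $\sum\rho^2$. In this range (7) gives
$$\widehat p_{jl}(w)=\exp\bigl(-(2\xi+\eta)w-w^2/2+o(1)\bigr).$$
For all $j,l$, and $w$ in a fixed compact set, it gives $|\widehat p_{jl}(w)|\le Ce^{C(|\xi|+\eta)}$.

To estimate the weights, let $\omega(a)=n!\,n^a/(n+a)!$. This equals $\prod_{i=1}^a(1+i/n)^{-1}$ for $a\ge0$, and $\prod_{0\le i<|a|}(1-i/n)$ for $a<0$. Consequently
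$$\omega(a)\le2e^{-a^2/(8n)}\quad(-n\le a\le3n),\qquad\omega(a)=e^{-a^2/(2n)+o(1)}\quad(a=O(\sqrt n)).$$

The arguments of the five factorials in the denominator of $v_{jl}$ have constant sum $2m+N$. So, up to a factor independent of $j$ and $l$, the weight $v_{jl}$ equals
$$\omega(j-n)\,\omega(n-j)^2\,\omega(N-l-n)\,\omega(j+l-n).$$
This product is at most $Ce^{-(\xi^2+\eta^2)/16}$.

Dominated convergence for Riemann sums now shows that a suitable constant multiple of $\widehat E_Q(w)$ converges locally uniformly to
$$\int_0^\infty\!\!\int_{-\infty}^\infty\exp\Bigl(-\frac{3\xi^2+(\beta-\eta)^2+(\xi+\eta)^2}{2}-(2\xi+\eta)w-\frac{w^2}2\Bigr)\,d\xi\,d\eta.$$
Since
$$\int_{-\infty}^\infty e^{-2\xi^2-(\eta+2w)\xi}\,d\xi=\sqrt{\pi/2}\;e^{(\eta+2w)^2/8},$$
the double integral equals $\sqrt{\pi/2}\,e^{-\beta^2/2}\,\Psi(\beta-w/2)$. Therefore
$$f_Q(w):=\widehat E_Q(w)/\widehat E_Q(0)\longrightarrow\Phi(w)\quad\text{locally uniformly}.\tag{9}$$

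### 3.3. From $Q$ to the matroid polytope

Put $f_R=\widehat E_R/\widehat E_Q(0)$. We show that $f_R\to e^{-2}\Phi$ locally uniformly. Dividing by the value at $0$ then proves Proposition 8.

**Local boundedness.** Let $\pi_i(t)=\binom{t+d-i}{d}$ for $0\le i\le d$. By (7), on each compact set
$$|\widehat\pi_i(w)|\le C\,\widehat\pi_i(\operatorname{Re}w),$$
with $C$ independent of $i$ and of large $n$. Stanley's theorem gives $0\le h_i^*(R)\le h_i^*(Q)$. Hence $|f_R(w)|\le Cf_Q(\operatorname{Re}w)$, which is locally bounded by (9).

**Convergence on the positive axis.** Fix $w>0$ and let $t=\lfloor L/w\rfloor$. Let $(x,y)$ be a uniformly random lattice point of $tP$. By (8), $|x_i|\le t$ for all $i$. Counting the choices of the coordinates $p_i$ gives
$$\frac{E_R(t)}{E_Q(t)}=\mathbb E\Bigl[\mathbf 1[\max_b y_b\le t]\prod_{i=0}^m\Bigl(1-\frac{|x_i|}{t+1}\Bigr)\Bigr].\tag{10}$$

The pair $(j,l)$ attached to $(x,y)$ has probability proportional to $v_{jl}\,\widehat p_{jl}(L/t)$. By the Gaussian bounds of §3.2, we have $|j-n|+l\le n^{2/3}$ with probability tending to $1$.

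Condition on any $J$ and $l$ in this range. Each composition in (8) is then uniformly distributed and has $(1+o(1))n$ parts. A part $Y$ of a uniform composition of $t'$ into $a$ nonnegative parts satisfies
$$\mathbb EY=\frac{t'}a,\qquad\mathbb E\,Y(Y-1)=\frac{2t'(t'-1)}{a(a+1)}.$$
Apply this after subtracting $1$ from the parts required to be positive. Since $t/n\to\infty$, every part in (8) has mean $O(t/n)$ and second moment $O(t^2/n^2)$.

Each $|x_i|$ and each $y_b$ is at most a sum of two parts. Hence
$$\mathbb E\Bigl[\sum x_i^2+\sum y_b^2\Bigr]=O(t^2/n).$$
Adding the first and third equations of (8) gives
$$2t-\sum|x_i|=2\sigma+y''+y_{c+1}+\dots+y_N.$$
The right side is nonnegative and has mean $O(lt/n)=o(t)$.

Thus, in probability,
$$\sum|x_i|/t\to2,\qquad\sum x_i^2/t^2\to0,\qquad\max_b y_b/t\to0.$$
The random variable in (10) lies in $[0,1]$ and therefore tends to $e^{-2}$ in probability and in mean. By (9), $f_R(L/t)\to e^{-2}\Phi(w)$.

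Local boundedness gives equicontinuity, so $f_R(w)\to e^{-2}\Phi(w)$ for every $w>0$. Vitali's theorem completes the proof of Proposition 8. ∎

### 3.4. Transferring zeros

**Lemma 10.** Consider a sequence of lattice polytopes with dimensions $D\to\infty$, Ehrhart polynomials $F$ and leading coefficients $v$. Let $s\ge1$ be integers with $F(-1)=\dots=F(-s)=0$. Let $L>0$ satisfy $D/L\to\kappa\in[0,\infty)$. Define polynomials $g$ by
$$F(u-s)=v\,u^Dg(L/u),$$
and suppose they are locally uniformly bounded on $\mathbb C$. Then, with $\theta=Dw/L$,
$$\frac{h^*(e^{-\theta})}{h^*(1)}=e^{s\theta}\Bigl(\frac{1-e^{-\theta}}{\theta}\Bigr)^{D+1}\bigl(g(w)+o(1)\bigr)\tag{11}$$
locally uniformly on $\{w:\kappa|\operatorname{Im}w|<\pi\}$.

*Proof.* Since $F(-s)=0$, we can write $g(w)=\sum_{a<D}g_aw^a$. For $\operatorname{Re}\theta>0$, the vanishing assumption gives
$$\sum_{t\ge0}F(t)e^{-\theta t}=e^{s\theta}\sum_{u\ge0}F(u-s)e^{-\theta u}.$$
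Apply the Lipschitz summation formula
$$\sum_{u\ge0}u^be^{-\theta u}=b!\sum_{\nu\in\mathbb Z}(\theta+2\pi i\nu)^{-b-1}\qquad(b\ge1),$$
and use $h^*(1)=v\,D!$. We find that (11) holds exactly when its last factor is replaced by
$$\sum_{a<D}g_aw^a\,\frac{D^a(D-a)!}{D!}\bigl(1+\epsilon_{D-a}(\theta)\bigr),\qquad\epsilon_b(\theta)=\sum_{\nu\ne0}\Bigl(\frac{\theta}{\theta+2\pi i\nu}\Bigr)^{b+1}.\tag{12}$$
By analytic continuation, this identity holds throughout the strip $|\operatorname{Im}\theta|<\pi$.

On a compact subset of the strip, $|\theta/(\theta+2\pi i\nu)|\le\min(\rho,\,C/|\nu|)$ for some $\rho<1$ and all $\nu\ne0$. Hence $\epsilon_b$ is bounded uniformly in $b\ge1$, and it tends uniformly to $0$ as $b\to\infty$.

The factor $D^a(D-a)!/D!$ tends to $1$ for fixed $a$. It is always at most $e^a$, because $D!/(D-a)!\ge(D!)^{a/D}\ge(D/e)^a$.

Finally, Cauchy's estimates give $|g_a|\le C_rr^{-a}$ for every $r>0$, uniformly along the sequence. By dominated convergence, the sum in (12) equals $g(w)+o(1)$. ∎

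### 3.5. Proof of Theorem C

Fix $\kappa\ge0$. Put
$$K=\lfloor\kappa L\rfloor,\qquad D=d+K,\qquad s=\Bigl\lfloor\frac{N^2/2+K}{D}\Bigr\rfloor.$$
The matroid $T\oplus U_{1,2}^{\oplus K}$ has Ehrhart polynomial $F(t)=E_T(t)(t+1)^K$, and $D/L\to\kappa$. If $\kappa=0$, then $s\sim n/10$. If $\kappa>0$, then $s\sim\sqrt n/(2\kappa)$.

We check the hypotheses of Lemma 10. A lattice point in the relative interior of $tR$ has all $y_b\ge1$, while $\sum y_b\le2t$. By reciprocity, $F(-t)=0$ for $1\le t<N/2$. For large $n$ this includes $1\le t\le s$.

Let $f=\widehat E_T/\widehat E_T(0)$. With $u=L/w$, the definitions give
$$g(w)=\Bigl(1-\frac su\Bigr)^d\Bigl(1-\frac{s-1}u\Bigr)^K\exp\Bigl(\frac{N^2}{2(u-s)}\Bigr)\,f\Bigl(\frac{w}{1-s/u}\Bigr).$$
The last factor tends to $\Phi(w)$, by Proposition 8. The logarithm of the product of the other three is
$$\frac{N^2/2+K-Ds}{L}\,w+\frac{N^2s-ds^2-K(s-1)^2}{2L^2}\,w^2+O(n^{-1/2}).$$
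The coefficient of $w$, which we call $\alpha_n$, lies in $[0,D/L)$. The coefficient of $w^2$ tends to $1/40$ if $\kappa=0$, and to $0$ if $\kappa>0$. Thus, locally uniformly,
$$g(w)\to e^{w^2/40}\,\Phi(w)\quad(\kappa=0),\qquad e^{-\alpha_nw}g(w)\to\Phi(w)\quad(\kappa>0).\tag{13}$$
In both cases Lemma 10 applies.

Let $\zeta$ be a zero of $\Psi$, so that $w_0=2(\beta-\zeta)$ is a zero of $\Phi$. Suppose $\kappa|\operatorname{Im}w_0|<\pi$. The prefactor in (11) does not vanish for $|\operatorname{Im}\theta|<\pi$. By Hurwitz's theorem, the $h^*$-polynomials have zeros
$$z_n=\exp(-Dw_n/L)\qquad\text{with }w_n\to w_0.\tag{14}$$

**Part (1).** Write a given nonreal $z$ as $e^{-\theta_0}$ with $0<|\operatorname{Im}\theta_0|<\pi$. By Lemma 7, choose $\zeta$ so that $\operatorname{Im}\zeta$ and $\operatorname{Im}\theta_0$ have opposite signs. Set
$$\kappa=-\frac{\operatorname{Im}\theta_0}{2\operatorname{Im}\zeta}>0,\qquad\beta=\operatorname{Re}\zeta+\frac{\operatorname{Re}\theta_0}{2\kappa}.$$
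Then $\kappa w_0=\theta_0$, and (14) gives $z_n\to z$. Since the nonreal numbers are dense in $\mathbb C$, part (1) follows.

**Part (2).** Take $\beta=\kappa=0$. Then $D=5n+1$, and (14) gives $z_n=1+(10\zeta+o(1))/\sqrt n$.

**Part (3).** Keep $\beta=\kappa=0$, and put $\mu=(D+1)/2-s=12n/5+O(1)$. For real $w$, the left side of (11) is $\mathbb E\,e^{-\theta X_n}$. The prefactor on the right is
$$\exp\bigl(-\mu\theta+(D+1)\theta^2/24+O(D\theta^4)\bigr)=\exp\bigl(-\mu\theta+125w^2/24+o(1)\bigr).$$
Since $\frac{125}{24}+\frac1{40}=\frac{157}{30}$, equation (13) gives, for every real $w$,
$$\mathbb E\exp\Bigl(-w\,\frac{D}{L}(X_n-\mu)\Bigr)\longrightarrow e^{157w^2/30}\,\frac{\Psi(-w/2)}{\Psi(0)}.$$
The density proportional to $e^{-7\eta^2/8}$ on $(0,\infty)$ is that of $2|Z_2|/\sqrt7$. So the limit is the Laplace transform of $\sqrt{157/15}\,Z_1+|Z_2|/\sqrt7$. Convergence of moment generating functions implies convergence in distribution, and $D/L\sim5/\sqrt n$. ∎
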